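\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{definition}[statement]{Definition}
\newtheorem{corollary}[statement]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\E{\mathbb E}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\Hol{{\cal H}ol}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\let\phi=\varphi

\title{\bf Banach spaces of analytic functions on which all composition operators are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.} We prove a converse to Littlewood's subordination theorem. Let $X$ be a solid Banach space of analytic
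functions on the unit disk. Then all composition operators are bounded on $X$ if and only if its norm is monotone with respect
to the quadratic integral means, if and only if $X$ is an interpolation space between $H^2$ and a weighted Bergman space. We also
determine the solid spaces on which the automorphisms act. In dimension at least $2$, on every bounded domain which is
symmetric or has a ${\cal C}^2$ boundary, we show that no non-trivial Hilbert space of analytic functions, and more generally no
such space of finite cotype, has all its composition operators bounded.

\section{Introduction}

Let $\Omega$ be a bounded domain of $\C^N$, and endow $\Hol(\Omega)$ with uniform convergence on compact sets. By a
\emph{Banach space of analytic functions} on $\Omega$ we mean a Banach space $X \subseteq \Hol(\Omega)$ whose closed unit ball
is compact in $\Hol(\Omega)$. This covers every Hilbert, or reflexive, space with continuous point evaluations, as well as the
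Hardy, Bergman and Bloch spaces. A \emph{symbol} is an analytic map $\phi \colon \Omega \to \Omega$, and
$C_\phi f = f \circ \phi$. We ask for which spaces $X$ every $C_\phi$ is bounded.
\smallskip

On the unit disk $\D$, the classical tool is Littlewood's inequality (\cite[Theorem~6.1]{Duren}). If $M_2(f, r)$ is the
quadratic mean of $f$ on the circle of radius $r$, then
\begin{equation} \label{Littlewood}
M_2(f \circ \phi, r) \leq M_2(f, r) \qquad \text{when } \phi(0) = 0 \, .
\end{equation}
It leaves only the automorphisms $T_a(z) = \frac{a + z}{1 + \bar a z}$ to be dealt with.

For the weighted Hardy spaces $H^2(\beta)$, normed by $\|f\|^2 = \sum |\widehat f(n)|^2 \beta_n$, the question was raised by
Deddens (\cite[Question~36]{Shields}) and by Zorboska (\cite[Problem~1]{Zorboska}). Lef\`evre, Li, Queff\'elec and
Rodr\'{\i}guez-Piazza answered it for essentially decreasing weights in \cite{LLQR1}, and for all weights in \cite{LLQR2}. The
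automorphisms act boundedly exactly when $\beta$ is slowly oscillating ($\beta_m \approx \beta_n$ for $n/2 \leq m \leq 2n$), and
all symbols do exactly when, in addition, $\beta$ is essentially decreasing ($\beta_m \leq C \beta_n$ for $m \geq n$). They then
showed in \cite{LLQR3} that no $T_a$ with $a \neq 0$ acts on a weighted $\ell^p$ space of Taylor coefficients when $p \neq 2$;
see \cite{CZ} for other symbols on these spaces.
\smallskip

Our purpose is to solve the problem with no formula at all for the norm. We say that a Banach space $X$ of analytic functions on
$\D$ is \emph{solid} if it contains the polynomials and if
\begin{displaymath}
f \in X \text{ and } |\widehat g(n)| \leq |\widehat f(n)| \text{ for all } n \quad \Longrightarrow \quad
g \in X \text{ and } \|g\| \leq \|f\| \, .
\end{displaymath}
All the spaces of the previous paragraph are solid, and so are the weighted Orlicz, Lorentz and mixed norm spaces of
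coefficients. The spaces $H^p$, $p \neq 2$, are not. Our main result says that, for solid spaces, \eqref{Littlewood} is the only
possible reason for the boundedness of all composition operators.

\begin{theorem} \label{main}
For a solid space $X$, the following assertions are equivalent:
\begin{itemize}
\setlength\itemsep{-0.1em}
\item[$1)$] every symbol induces a bounded composition operator on $X$;
\item[$2)$] there is a constant $C$ such that, if $f \in X$ and $g \in \Hol(\D)$ satisfy
\begin{displaymath}
M_2(g, r) \leq M_2(f, \sqrt r) \qquad \text{for } 1/2 \leq r < 1 \, ,
\end{displaymath}
then $g \in X$ and $\|g\| \leq C \|f\|$;
\item[$3)$] $X$ is an interpolation space between $H^2$ and one of the Bergman spaces
$\Hol(\D) \cap L^2\big((1 - |z|^2)^\alpha \, dA\big)$, $\alpha > -1$.
\end{itemize}
\end{theorem}

So the boundedness of the composition operators forces that of \emph{every} linear operator which is bounded on $H^2$ and on a
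suitable Bergman space. The first half of the proof is a rigidity theorem: a single automorphism is enough to make the norm
Euclidean on each dyadic block. We denote by $\Delta_j f$ the $j$-th dyadic block of the Taylor series of $f$, and by $H_s$ the
space $H^2(\beta)$ with $\beta_n = (n + 1)^{2s}$.

\begin{theorem} \label{auto}
For a solid space $X$, the following assertions are equivalent:
\begin{itemize}
\setlength\itemsep{-0.1em}
\item[$1)$] $C_{T_a}$ is bounded on $X$ for one $a \neq 0$;
\item[$2)$] $C_{T_a}$ is bounded on $X$ for every $a \in \D$;
\item[$3)$] there is a Banach lattice of sequences $E$, on which the forward and backward shifts are bounded, such that $X$ is the
space of the $f$ with $(\|\Delta_j f\|_2)_{j \geq 0} \in E$, with equivalent norms;
\item[$4)$] $X$ is an interpolation space between $H_s$ and $H_{-s}$, for some integer $s \geq 1$.
\end{itemize}
\end{theorem}

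In several variables, it is well known that some symbols are unbounded on the standard Hardy and Bergman spaces (see
\cite{CM}). One may hope to repair this by changing the weight, or the norm. That is possible for the automorphisms, and Fan,
Hou, Ji and Xie \cite{FHJX} described the suitable weights on the polydisk, assuming that the coordinates are multipliers. For all
symbols, we show that it is impossible. No solidity or symmetry of the norm is assumed here.

\begin{theorem} \label{several}
Let $N \geq 2$ and let $\Omega \subseteq \C^N$ be a bounded domain which is symmetric or has a ${\cal C}^2$ boundary. Let $X$ be a
Banach space of analytic functions on $\Omega$, containing a non-constant function, on which all composition operators are
bounded. Then $X$ contains the spaces $\ell^\infty_k$, $k \geq 1$, uniformly. In particular, $X$ is not a Hilbert space, nor a
subspace of an $L^p$ space with $p < \infty$.
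\end{theorem}

On a bounded plane domain, the Hardy space defined by harmonic majorants is a Hilbert space on which all symbols act. Hence, for
the domains of Theorem~\ref{several}, such a Hilbert space exists if and only if $N = 1$. In higher dimension, spaces on which all
symbols act do exist: $H^\infty$, Lumer's Hardy spaces, and certain Bergman--Orlicz spaces found by Charpentier
\cite{Charpentier}. Rudin proved that Lumer's spaces on the ball contain $\ell^\infty$ (\cite[Section~7.4]{Rudin});
Theorem~\ref{several} shows that a local form of this is unavoidable.
\smallskip

Let us indicate what is borrowed. The equivalence of $1)$ and $2)$ in Theorem~\ref{auto} is due to Zorboska for $H^2(\beta)$.
We estimate the coefficients of $T_a^{\,n}$ by stationary phase, as in \cite{LLQR1}, and average them with respect to $a$, as
in \cite{LLQR2}; Krivine's inequality and duality then take us to arbitrary solid norms. Testing on high frequency perturbations
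of a fixed symbol also occurs in \cite{LLQR1, LLQR2}. Theorem~\ref{main} is modelled on the Calder\'on--Mityagin theorem
\cite{Calderon}, and the link between its assertions $2)$ and $3)$ is of the kind found by Sedaev \cite{Sedaev}. The main point is
that $1)$ implies them. For this we show that a single symbol, built on an interpolating Blaschke product, can carry out any
prescribed transfer of energy from low to high frequencies, at all scales at once.

Theorems~\ref{auto}, \ref{main} and~\ref{several} are proved in Sections~\ref{sec auto}, \ref{sec all} and~\ref{sec several}.
The last section contains some consequences.

\section{Definitions, notation, and preliminary results}

We write $A \lesssim B$ when $A \leq C B$ for a constant $C$ which may depend on the space considered. The norm of $H^2$ is
$\| \cdot \|_2$. If $Y \subseteq Z$ are Banach spaces, $X$ is an \emph{interpolation space} between them if
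$Y \subseteq X \subseteq Z$ and every operator bounded on both $Z$ and $Y$ is bounded on $X$.

Since the unit ball of $X$ is closed in $\Hol(\Omega)$, we have the following fact.

\begin{lemma} \label{lsc}
The map $\phi \mapsto \|C_\phi\|$ is lower semicontinuous for uniform convergence on compact sets.
\end{lemma}

Until the end of Section~\ref{sec all}, $X$ is a solid space. A power series belongs to $X$ if and only if its partial sums are
bounded in $X$, and its norm is then the supremum of theirs. We put $I_0 = \{0\}$, $I_j = [2^{j-1}, 2^j) \cap \mathbb N$ for
$j \geq 1$, and
\begin{displaymath}
\Delta_j f = \sum_{n \in I_j} \widehat f(n) z^n \, , \qquad b(f) = \big(b_j(f)\big)_{j \geq 0} = (\|\Delta_j f\|_2)_{j \geq 0} \, .
\end{displaymath}

\begin{definition} \label{def E}
For a sequence $x = (x_j)_{j \geq 0}$, let
\begin{displaymath}
\Phi x = \sum_{j \geq 0} x_j |I_j|^{-1/2} \sum_{n \in I_j} z^n \, .
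\end{displaymath}
The \emph{lattice associated with $X$} is the space $E$ of those $x$ for which $\Phi x \in X$, with $\|x\|_E = \|\Phi x\|$.
\end{definition}

The norm of $x$ in $E$ is again the supremum of the norms of its truncations. We denote by $S_+$ and $S_-$ the forward and
backward shifts. If both have norm at most $K$ on a Banach lattice of sequences $E$, and $s \geq 1$ is an integer with
$2^s \geq 2K$, then:
\begin{equation} \label{convolution}
\Big\| \Big( \sum_j 2^{-s|k - j|} |x_j| \Big)_k \Big\|_E \leq 3 \, \|x\|_E \, .
\end{equation}

\begin{lemma} \label{one for all}
If $C_{T_a}$ is bounded on $X$ for one $a \neq 0$, then $\sup_{|b| \leq r} \|C_{T_b}\| < \infty$ for every $r < 1$.
\end{lemma}
\begin{proof}
Rotations are isometries of $X$, so, for an automorphism $T$, the number $\|C_T\| \in (0, \infty]$ is a function $\nu$ of
$|T(0)|$. We may take $a > 0$. The value at $0$ of $z \mapsto T_a\big(\e^{i\theta} T_a(z)\big)$ takes every modulus in
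$[0, 2a/(1 + a^2)]$ as $\theta$ varies. Hence $\nu \leq \nu(a)^2$ on that interval. The iterates of $a \mapsto 2a/(1 + a^2)$ tend
to $1$, and the lemma follows.
\end{proof}

We will use the following case of Krivine's form of Grothendieck's inequality (\cite[Theorem~1.f.14]{LT}, applied to the
vectors $c_n e_n$).

\begin{theorem}[Krivine] \label{Krivine}
Let $\R^d$ carry a norm which is a non-decreasing function of the moduli of the coordinates, and let $A = (a_{m,n})$ be a real
matrix. Then, for $c \in \R^d$ and with $K_G$ the Grothendieck constant,
\begin{displaymath}
\Big\| \Big( \big( \textstyle\sum_n a_{m,n}^2 c_n^2 \big)^{1/2} \Big)_m \Big\| \leq K_G \, \|A\| \, \|c\| \, .
\end{displaymath}
\end{theorem}

\section{Boundedness of the automorphisms} \label{sec auto}

\subsection{Main lemma and proof of Theorem~\ref{auto}}

For $0 < a < 1$, write $[T_a(z)]^n = \sum_m u_{m,n}(a) z^m$, and set
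\begin{displaymath}
\mu_{m,n} = \int_{2/3}^{3/4} |u_{m,n}(a)| \, da \, .
\end{displaymath}

\begin{lemma} \label{coefficients}
There is $c > 0$ such that $\mu_{m,n} \geq c \, n^{-1/2}$ whenever $m, n \geq 1$ and $1/4 \leq m/n \leq 4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{auto}]
$1) \Leftrightarrow 2)$ is Lemma~\ref{one for all}.
\smallskip

$2) \Rightarrow 3)$ Let $E$ be the lattice associated with $X$. Fix $J$, identify $\R^{2^J}$ with the real polynomials of degree
less than $2^J$, normed by $X$, and let $\| \cdot \|_\ast$ be the dual norm. The constants below do not depend on $J$.

By solidity and Lemma~\ref{one for all}, the matrices $(u_{m,n}(a))_{m, n < 2^J}$ are uniformly bounded for $\| \cdot \|$ when
$2/3 \leq a \leq 3/4$. Their transposes are uniformly bounded for $\| \cdot \|_\ast$. Minkowski's inequality gives
\begin{displaymath}
\Big( \sum_n \mu_{m,n}^2 c_n^2 \Big)^{1/2} \leq \int_{2/3}^{3/4} \Big( \sum_n u_{m,n}(a)^2 c_n^2 \Big)^{1/2} da \, ,
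\end{displaymath}
so that, by Theorem~\ref{Krivine}:
\begin{equation} \label{two bounds}
\Big\| \Big( \big( \textstyle\sum_n \mu_{m,n}^2 c_n^2 \big)^{1/2} \Big)_m \Big\| \lesssim \|c\| \, , \qquad
\Big\| \Big( \big( \textstyle\sum_n \mu_{n,m}^2 d_n^2 \big)^{1/2} \Big)_m \Big\|_\ast \lesssim \|d\|_\ast \, .
\end{equation}

Let $m \in I_k$ and $n \in I_j$, with $j, k \geq 1$ and $|j - k| \leq 1$. By Lemma~\ref{coefficients}, both $\mu_{m,n}$ and
$\mu_{n,m}$ are $\gtrsim |I_k|^{-1/2}$. This holds for $j = k = 0$ too, as $u_{0,0} = 1$. Keeping in \eqref{two bounds} only the
terms with $j = k$, we obtain
\begin{displaymath}
\|b(c)\|_E \lesssim \|c\| \qquad \text{and} \qquad \|\Phi b(d)\|_\ast \lesssim \|d\|_\ast \, .
\end{displaymath}
The second inequality lets us reverse the first one. Indeed, by the Cauchy--Schwarz inequality on each block,
\begin{displaymath}
|\langle c, d \rangle| \leq \sum_j b_j(c) \, b_j(d) = \langle \Phi b(c), \Phi b(d) \rangle \lesssim \|b(c)\|_E \, \|d\|_\ast \, ,
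\end{displaymath}
whence $\|c\| \lesssim \|b(c)\|_E$. Next, take $c = \Phi x$, with $x$ real and supported by $[0, J - 1]$, and keep the terms with
$j = k \pm 1$. We get
\begin{displaymath}
\|S_\pm x\|_E \lesssim \|x\|_E + |x_0| + |x_1| \lesssim \|x\|_E \, .
\end{displaymath}
Since the norms depend only on moduli, letting $J \to \infty$ gives $3)$.
\smallskip

$3) \Rightarrow 4)$ Take $K$ and $s$ as in \eqref{convolution}. The unit vectors of $E$ satisfy
$K^{-j} \lesssim \|e_j\|_E \lesssim K^j$, so $H_s \subseteq X \subseteq H_{-s}$. If $T$ is bounded on $H_{-s}$ and on $H_s$, then
$\|\Delta_k T \Delta_j f\|_2 \lesssim 2^{-s|k - j|} b_j(f)$. As $f = \sum_j \Delta_j f$ in $H_{-s}$, we have
$b_k(Tf) \lesssim \sum_j 2^{-s|k - j|} b_j(f)$, and \eqref{convolution} shows that $T$ is bounded on $X$.
\smallskip

$4) \Rightarrow 2)$ The operator $C_{T_a}$ is bounded on $H_{-s}$, which is the Bergman space of parameter $\alpha = 2s - 1$. It is
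bounded on $H_s = \{f \, ; \ f^{(s)} \in H^2\}$ by the chain rule.
\end{proof}

\subsection{Proof of Lemma~\ref{coefficients}}

We recall the stationary phase estimate in the form given in \cite[Section~4.2]{LLQR1}. Let $F$ be real and ${\cal C}^3$ on
$[0, \pi]$, with $F'' > 0$ on $(0, \pi)$, $F'(\xi) = 0$, $F'' \geq \lambda_2$ on $[\xi - \eta, \xi + \eta] \subseteq [0, \pi]$,
and $|F'''| \leq \lambda_3$. Then
\begin{equation} \label{phase}
\int_0^\pi \e^{iF(t)} \, dt = \sqrt{\frac{2\pi}{F''(\xi)}} \, \e^{i(F(\xi) + \pi/4)}
+ O\Big( \frac{1}{\eta \lambda_2} + \eta^4 \lambda_3 \Big) \, .
\end{equation}

We have $T_a(\e^{it}) = \e^{i h_a(t)}$, where $h_a(t) = t - 2 \arg(1 + a \e^{it})$. Therefore, with $\lambda = m/n$:
\begin{displaymath}
u_{m,n}(a) = \frac{1}{\pi} \Re \int_0^\pi \e^{in(h_a(t) - \lambda t)} \, dt \, .
\end{displaymath}
On $[0, \pi]$, the function $h_a'(t) = (1 - a^2)/|1 + a\e^{it}|^2$ increases from $\frac{1 - a}{1 + a} \leq \frac15$ to
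$\frac{1 + a}{1 - a} \geq 5$, and $h_a'' > 0$ on $(0, \pi)$. So, for $(a, \lambda) \in [2/3, 3/4] \times [1/4, 4]$, the equation
$h_a'(\xi) = \lambda$ has a unique solution $\xi = \xi(a, \lambda)$. It is a smooth function and stays in a compact subset of
$(0, \pi)$. Put $\Theta(a, \lambda) = h_a(\xi) - \lambda \xi$. Using \eqref{phase} with $\lambda_2, \lambda_3 \approx n$ and
$\eta = n^{-2/5}$, we get, uniformly in $(a, \lambda)$:
\begin{displaymath}
u_{m,n}(a) = \sqrt{\frac{2}{\pi n \, h_a''(\xi)}} \, \cos\big( n \Theta(a, \lambda) + \pi/4 \big) + O(n^{-3/5}) \, .
\end{displaymath}
Since $\xi$ is a critical point, $\partial_a \Theta = -2 \sin \xi / |1 + a\e^{i\xi}|^2$, which lies between two negative
constants. Taking $\Theta$ as the new variable, we see that $\int_{2/3}^{3/4} |\cos(n\Theta + \pi/4)| \, da$ is bounded below for
$n$ large, uniformly in $\lambda$. This gives the lemma for $n$ large.

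Finitely many pairs $(m, n)$ remain. For each of them, $u_{m,n}$ is a non-zero polynomial in $a$, whose lowest term has degree
$|m - n|$, so $\mu_{m,n} > 0$. \qed

\section{Boundedness of all composition operators} \label{sec all}

\subsection{Main lemma and proof of Theorem~\ref{main}}

Let ${\cal B}$ be the closed unit ball of $H^\infty$. For $G \in {\cal B}$, we set
\begin{equation} \label{family}
\phi_G(z) = \frac{1 + z}{2} + \frac{(1 - z)^2}{8} \, G(z) \, .
\end{equation}
This is a symbol, because $|\phi_G(\e^{it})| \leq |\cos(t/2)| + \frac12 \sin^2(t/2) \leq 1$ almost everywhere and
$|\phi_G(0)| < 1$.

\begin{lemma} \label{main lemma}
Assume that the automorphisms and all the symbols $\phi_G$ induce bounded operators on $X$. Then the associated lattice $E$ has
the following property: for $x \in E$ and any sequence $y$, both non-negative,
\begin{equation} \label{R}
\sum_{k \leq J} y_k^2 \leq \sum_{j \leq J} x_j^2 \ \text{ for all } J \quad \Longrightarrow \quad
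y \in E \text{ and } \|y\|_E \lesssim \|x\|_E \, .
\end{equation}
\end{lemma}

The inequalities on the left are a dyadic version of those that Rogosinski proved for subordinate functions
(\cite[Theorem~6.2]{Duren}).

\begin{proof}[Proof of Theorem~\ref{main}]
$1) \Rightarrow 2)$ and $1) \Rightarrow 3)$ By the previous section, $\|f\| \approx \|b(f)\|_E$ and \eqref{convolution} holds for
some $s$. By Lemma~\ref{main lemma}, we have \eqref{R}. These are the only facts that we use. For $f \in X$, let
\begin{displaymath}
K_J(f)^2 = \sum_{j \leq J} b_j(f)^2 + \sum_{l \geq 1} 4^{-sl} \, b_{J + l}(f)^2 \, .
\end{displaymath}
If $x_j = \sum_{l \geq 0} 2^{-sl} b_{j + l}(f)$, then $K_J(f)^2 \leq \sum_{j \leq J} x_j^2$ and $\|x\|_E \lesssim \|f\|$. Hence
\eqref{R} gives:
\begin{equation} \label{K}
\sum_{k \leq J} b_k(g)^2 \lesssim K_J(f)^2 \ \text{ for all } J \quad \Longrightarrow \quad
g \in X \text{ and } \|g\| \lesssim \|f\| \, .
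\end{equation}

Let $f$ and $g$ be as in $2)$, and take $r = 2^{-2^{-J}}$. Then
\begin{displaymath}
\frac14 \sum_{k \leq J} b_k(g)^2 \leq M_2(g, r)^2 \leq M_2(f, \sqrt r)^2
\leq \sum_{j \leq J} b_j(f)^2 + \sum_{l \geq 1} 2^{-2^{l - 1}} b_{J + l}(f)^2 \, .
\end{displaymath}
The right-hand side is $\lesssim K_J(f)^2$, so $2)$ follows from \eqref{K}.

Taking $f$ constant in \eqref{K}, we see that $H^2 \subseteq X$, and we know that $X \subseteq H_{-s}$. Let $T$ be bounded on
$H^2$ and on the Bergman space $H_{-s}$. Write $f = f_1 + f_2$, with $f_1 = \sum_{j \leq J} \Delta_j f$. Then
\begin{displaymath}
\Big( \sum_{k \leq J} b_k(Tf)^2 \Big)^{1/2} \leq \|Tf_1\|_2 + 2^{sJ} \|Tf_2\|_{H_{-s}} \lesssim K_J(f) \, ,
\end{displaymath}
and \eqref{K} yields $3)$.
\smallskip

$3) \Rightarrow 1)$ All composition operators are bounded on $H^2$ and on the Bergman spaces.
\smallskip

$2) \Rightarrow 1)$ The symbols vanishing at $0$ are bounded on $X$, by \eqref{Littlewood}. Let $a = 1/4$, $1/2 \leq r < 1$ and
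$\rho = \sqrt r$. Since $a < \rho/(1 + \rho + \rho^2)$, the map $T_a$ sends $r \overline{\D}$ into $\rho \D$. If $v$ is the least
harmonic majorant of $|f|^2$ in $\rho \D$, Harnack's inequality gives
\begin{displaymath}
M_2(f \circ T_a, r)^2 \leq v(a) \leq 3 \, v(0) = 3 \, M_2(f, \sqrt r)^2 \, .
\end{displaymath}
Thus $C_{T_a}$ is bounded, and so are all the $C_{T_b}$, by Lemma~\ref{one for all}. Every symbol is the composition of some
$T_b$ with a symbol vanishing at $0$, and we are done.
\end{proof}

\subsection{Proof of Lemma~\ref{main lemma}}

By Section~\ref{sec auto}, we have $\|f\| \approx \|b(f)\|_E$ and the shifts are bounded on $E$. We fix $s$ as in
\eqref{convolution}. By truncating $x$ and $y$ at the same index, and then shifting them, we may assume that they are finitely
supported and that $x_0 = y_0 = 0$. No constant below depends on $x$ or $y$.
\medskip

\noindent {\bf First step: a uniform bound.} By Lemma~\ref{lsc}, the sets $\{G \in {\cal B} \, ; \ \|C_{\phi_G}\| \leq A\}$,
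$A \geq 1$, are closed in $H^\infty$, and they cover ${\cal B}$. By Baire's theorem, there are $G_0$, $\eps > 0$ and $A$ such that
$G_0 + \eps {\cal B} \subseteq {\cal B}$ and
\begin{equation} \label{uniform}
\|C_{\phi_G}\| \leq A \qquad \text{for all } G \in G_0 + \eps {\cal B} \, .
\end{equation}
We write $\psi = \phi_{G_0}$.
\medskip

\noindent {\bf Second step: a transport plan.} Starting from $0$, place on the half-line consecutive intervals $X_j$ of lengths
$x_j^2$, and also consecutive intervals $Y_k$ of lengths $y_k^2$. By assumption, $Y_k \subseteq \bigcup_{j \leq k} X_j$. Put
$p_{k,j} = |Y_k \cap X_j| / |X_j|$, and $p_{k,j} = 0$ if $x_j = 0$. Then $p_{k,j} = 0$ unless $1 \leq j \leq k$, and
\begin{equation} \label{plan}
\sum_k p_{k,j} \leq 1 \, , \qquad y_k^2 = \sum_j p_{k,j} \, x_j^2 \, .
\end{equation}

\noindent {\bf Third step: a Blaschke product.} For $j, k \geq 1$, let
\begin{displaymath}
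\theta_j^2 = 2^{-j-4} \, , \qquad A_j = [\theta_j, \theta_j + \theta_j^2] \, , \qquad d_k = 2^{-k-6} \, , \qquad
N_{k,j} = \lceil 2^{k - j} p_{k,j} \rceil \, .
\end{displaymath}
The intervals $A_j$ are disjoint and lie in $(0, 1/4)$. By \eqref{plan}, we have
$\sum_{k \geq j} N_{k,j} d_k \leq 2^{-j-6} + 2^{-j-5} < |A_j|$. So we can place in $A_j$, without overlap, $N_{k,j}$ intervals of
length $d_k$ for each $k$. To each of these intervals, with midpoint $t$, we attach the point $(1 - d_k)\e^{it}$. This defines sets
$Z_{k,j}$, with $N_{k,j}$ elements. Let $Z_k = \bigcup_j Z_{k,j}$ and $Z = \bigcup_k Z_k$, and let $B$ be the finite Blaschke
product with zero set $Z$. We claim that
\begin{equation} \label{separation}
(1 - |z|^2) \, |B'(z)| \geq \e^{-128} \qquad \text{for } z \in Z \, .
\end{equation}

Write the points of $Z$ as $z = (1 - d_z)\e^{it_z}$. For $w \neq z$, we have $|z - w| \geq |t_z - t_w|/2$, hence
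\begin{displaymath}
\bigg| \frac{1 - \bar w z}{z - w} \bigg|^2 = 1 + \frac{(1 - |z|^2)(1 - |w|^2)}{|z - w|^2}
\leq \exp \frac{16 \, d_z d_w}{(t_z - t_w)^2} \, \cdot
\end{displaymath}
For $t$ in the interval attached to $w$, we have $d_z/2 \leq |t - t_z| \leq 2|t_w - t_z|$. Therefore
\begin{displaymath}
\sum_{w \neq z} \frac{d_w}{(t_z - t_w)^2} \leq 4 \int_{|t| \geq d_z/2} \frac{dt}{t^2} = \frac{16}{d_z} \, ,
\end{displaymath}
and \eqref{separation} follows.

For $f \in X$, we now define
\begin{displaymath}
Tf = f \circ \phi_{G_0 + \eps B^s} - f \circ \psi \, .
\end{displaymath}
By \eqref{uniform}, $\|Tf\| \leq 2A \|f\|$. The two symbols differ by $\frac{\eps}{8}(1 - z)^2 B^s$, which vanishes to order $s$
on $Z$. So, for $z \in Z$:
\begin{displaymath}
(Tf)^{(s)}(z) = \frac{\eps \, s!}{8} \, (1 - z)^2 \, B'(z)^s \, f'\big(\psi(z)\big) \, .
\end{displaymath}
When $z \in Z_{k,j}$, we have $\theta_j/2 \leq |1 - z| \leq 5\theta_j/4$. With \eqref{separation}, this gives
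\begin{equation} \label{derivative}
d_k^{\,s} \, |(Tf)^{(s)}(z)| \gtrsim 2^{-j} \, \big|f'\big(\psi(z)\big)\big| \qquad \text{for } z \in Z_{k,j} \, .
\end{equation}

\noindent {\bf Fourth step: test functions.} Let $w_j = \e^{i\theta_j/2}$ and
\begin{displaymath}
f_j(z) = |I_j|^{-1/2} \sum_{n \in I_j} (\bar w_j z)^n \, , \qquad f = \sum_j \eps_j x_j f_j \, ,
\end{displaymath}
where the $\eps_j$ are independent random signs. By solidity, $\|f\| = \|x\|_E$. Since
$(1 + \e^{i\theta_j})/2 = w_j \cos(\theta_j/2)$, we have, for $z \in Z_{k,j}$:
\begin{displaymath}
|\psi(z) - w_j| \leq \frac{|z - \e^{i\theta_j}|}{2} + \frac{\theta_j^2}{8} + \frac{|1 - z|^2}{8}
\leq \Big( \frac58 + \frac18 + \frac{25}{128} \Big) \theta_j^2 \leq 2^{-j-4} \, .
\end{displaymath}
Hence $|(\bar w_j \psi(z))^{n - 1} - 1| \leq 1/16$ for $n \in I_j$, and $|f_j'(\psi(z))| \geq \frac12 |I_j|^{3/2}$. Moreover,
$\E \, |f'(\psi(z))| \geq x_j |f_j'(\psi(z))|$. So \eqref{derivative} gives
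\begin{equation} \label{expectation}
\E \big[ d_k^{\,s} \, |(Tf)^{(s)}(z)| \big] \gtrsim 2^{j/2} x_j \qquad \text{for } z \in Z_{k,j} \, .
\end{equation}

Consider the seminorms (with $\sigma_0 = 0$)
\begin{displaymath}
\sigma_k(F) = \Big( d_k \sum_{z \in Z_k} \big| d_k^{\,s} F^{(s)}(z) \big|^2 \Big)^{1/2} \, .
\end{displaymath}
By Minkowski's inequality, \eqref{expectation} and \eqref{plan}:
\begin{equation} \label{below}
\E \, \sigma_k(Tf) \gtrsim \Big( 2^{-k} \sum_j N_{k,j} \, 2^j x_j^2 \Big)^{1/2} \geq y_k \, .
\end{equation}

\noindent {\bf Last step.} The disks of radius $d_k/4$ centered at the points of $Z_k$ are disjoint. They lie in an annulus of width
$d_k/2$ contained in $(1 - d_k/2)\D$. By subharmonicity, $\sigma_k(F) \lesssim d_k^{\,s} M_2(F^{(s)}, 1 - d_k/2)$. Applied to a
dyadic block, this gives
\begin{displaymath}
\sigma_k(\Delta_i F) \lesssim 2^{s(i - k)} \exp(-2^{i - k - 8}) \, b_i(F) \lesssim 2^{-s|k - i|} \, b_i(F) \, .
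\end{displaymath}
Summing over $i$ and using \eqref{convolution}, we get $\|(\sigma_k(F))_k\|_E \lesssim \|F\|$ for $F \in X$. Finally, by
\eqref{below}:
\begin{displaymath}
\|y\|_E \lesssim \E \, \big\| \big( \sigma_k(Tf) \big)_k \big\|_E \lesssim \E \, \|Tf\| \leq 2A \, \|x\|_E \, .
\end{displaymath}
This proves Lemma~\ref{main lemma}. \qed

\section{The case of several variables} \label{sec several}

\subsection{A geometric obstruction}

Let $\Pi = \{w \in \C \, ; \ \Re w > 0\}$ and fix $z_0 \in \Omega$. A \emph{family of disks} in $\Omega$ consists of a compact
metric space $S$, a number $\kappa \geq 0$, and analytic maps $\gamma_\zeta \colon \Pi \to \Omega$ and
$V_\zeta \colon \Omega \to \Pi$, depending continuously on $\zeta \in S$, such that
\begin{displaymath}
V_\zeta\big(\gamma_\zeta(w)\big) = w + \kappa \, .
\end{displaymath}

\begin{definition} \label{def crowded}
Such a family is \emph{crowded} if there is $M \geq 1$ with the following property. Given a non-empty open set $O \subseteq S$ and
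$k \geq 1$, one can find, for all small enough $\delta > 0$, points $\zeta_1, \ldots, \zeta_k \in O$, an analytic map
$W \colon \Omega \to \Pi$, and $g_1, \ldots, g_k \in H^\infty(\Omega)$ such that, with $z_j = \gamma_{\zeta_j}(1/\delta)$:
\begin{itemize}
\setlength\itemsep{-0.1em}
\item[{\rm a)}] $\Re W(z_0) \geq 1/M$, and $|W(z_j)| \leq M\delta$ for all $j$;
\item[{\rm b)}] $g_j(z_j) = 1$, $g_j(z_i) = 0$ for $i \neq j$, and $\sum_j |g_j| \leq M$ on $\Omega$.
\end{itemize}
\end{definition}

So a single function $W$ approaches the boundary of $\Pi$ at many well separated points, and $M$ does not depend on their number.

\begin{proposition} \label{obstruction}
If $\Omega$ has a crowded family of disks, then the conclusion of Theorem~\ref{several} holds.
\end{proposition}

\begin{proof}
Put $R = M(M + 1) + M^2$.
\smallskip

\noindent {\bf First step.} Let ${\cal V}$ be the set of $V \in \Hol(\Omega)$ with $\Re V \geq 0$ and $|V(z_0)| \leq M$. It is
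convex and compact. Its bounded elements are dense, as is seen from $V/(1 + \eta V)$ with $\eta \to 0^+$. By Lemma~\ref{lsc} and
Baire's theorem, the composition operators with symbols $\gamma_\zeta \circ (1 + V)$ are uniformly bounded for $(\zeta, V)$ in
some non-empty open set $O_1 \times {\cal O}$ of $S \times {\cal V}$. Choose a bounded $V_0 \in {\cal O}$, and $0 < \eps < 1$ such
that $(1 - \eps) V_0 + \eps {\cal V} \subseteq {\cal O}$.

By Baire's theorem again, the operators with symbols $\gamma_\zeta \circ (R \eps^{-1} V_\zeta)$ are uniformly bounded for $\zeta$
in a non-empty open set $O \subseteq O_1$. Let us compose the two kinds of symbols. The function
$U = R\eps^{-1}\big(1 + \kappa + (1 - \eps)V_0\big)$ is bounded, and we obtain a constant $A$ such that
\begin{equation} \label{uniform bis}
\|C_{\gamma_\zeta \circ (U + RV)}\| \leq A \qquad \text{for all } \zeta \in O \text{ and } V \in {\cal V} \, .
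\end{equation}

\noindent {\bf Second step.} Fix $k$. Apply Definition~\ref{def crowded} to $O$, with $\delta$ so small that $\kappa\delta \leq 1$
and $|R/(1 - \delta U) - R| \leq 1$ on $\Omega$. Put $t = 1/\delta$ and
\begin{displaymath}
a_j = \frac{R}{1 - \delta U(z_j)} - R - \frac{W(z_j)}{\delta} \, , \qquad
B_j = \frac{V_{\zeta_j} - t - \kappa}{V_{\zeta_j} + t + \kappa} \, \cdot
\end{displaymath}
Then $|a_j| \leq M + 1$, $|B_j| < 1$, $B_j(z_j) = 0$, and $(B_j \circ \gamma_{\zeta_j})'(t) = \frac{1}{2(t + \kappa)} \geq \delta/4$.
For $c$ in the unit ball of $\ell^\infty_k$, let
\begin{displaymath}
W_c = W + \delta \Big( R + \sum_j a_j g_j + \sum_j c_j B_j g_j^2 \Big) \, .
\end{displaymath}
By the choice of $R$, we have $\Re W_c \geq \Re W$, so $1/W_c \in {\cal V}$. By the choice of $a_j$, we have
\begin{equation} \label{values}
U(z_j) + \frac{R}{W_c(z_j)} = t \qquad \text{and} \qquad |W_c(z_j)| \leq 2R\delta \, .
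\end{equation}

\noindent {\bf Third step.} Consider the linear forms $\Lambda_j(f) = (f \circ \gamma_{\zeta_j})'(t)$ on $X$. They are not zero.
Indeed, take $f \in X$, a point $p$ and a vector $v$ with $\partial_v f(p) \neq 0$. For $\eta > 0$ small, $\phi = p + \eta B_j v$
is a symbol and $\Lambda_j(f \circ \phi) \neq 0$.

Let $\lambda = \max_j \|\Lambda_j\|$. Choose $i$, and $f$ in the unit ball of $X$, such that $|\Lambda_i(f)| \geq \lambda/2$. By
\eqref{uniform bis}, the functions $F_c = f \circ \gamma_{\zeta_i} \circ (U + R/W_c)$ have norm at most $A$. By Cauchy's formula,
\begin{displaymath}
Jc := \frac{1}{2\pi} \int_0^{2\pi} F_{\e^{i\theta} c} \, \e^{-i\theta} \, d\theta
= -(f \circ \gamma_{\zeta_i})'\Big( U + \frac{R}{W_0} \Big) \, \frac{R\delta}{W_0^2} \, \sum_j c_j B_j g_j^2 \, ,
\end{displaymath}
where $W_0$ is $W_c$ for $c = 0$. So $J$ is linear. The Riemann sums of the integral converge in $\Hol(\Omega)$, hence $Jc \in X$
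and $\|Jc\| \leq A\|c\|_\infty$.

The last sum vanishes at $z_j$, and its terms of index other than $j$ vanish there to second order. With \eqref{values}, we get
\begin{displaymath}
|\Lambda_j(Jc)| \geq \frac{\lambda}{2} \cdot \frac{R\delta}{4R^2\delta^2} \cdot \frac{\delta}{4} \, |c_j|
= \frac{\lambda}{32R} \, |c_j| \, .
\end{displaymath}
Since $\|\Lambda_j\| \leq \lambda$, we have $\|c\|_\infty/(32R) \leq \|Jc\| \leq A\|c\|_\infty$, with $A$ and $R$ independent of $k$.
\end{proof}

To check b), we will use the following remark.

\begin{lemma} \label{correction}
Let $p_1, \ldots, p_k \in H^\infty(\Omega)$ satisfy $\sum_j |p_j| \leq 3$, and $p_i(z_i) = 1$,
$\sum_{j \neq i} |p_j(z_i)| \leq 1/2$ for all $i$. Then {\rm b)} holds with $M = 6$.
\end{lemma}
\begin{proof}
The matrix $P = (p_j(z_i))_{i,j}$ has an inverse of norm at most $2$ on $\ell^\infty_k$. Take $g_l = \sum_j (P^{-1})_{j,l} \, p_j$.
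\end{proof}

\subsection{Proof of Theorem~\ref{several} for symmetric domains}

A bounded symmetric domain of rank one is biholomorphic to a ball, and is covered by the next subsection. One of higher rank has
the bidisk as an analytic retract: in its circled realization, project onto the span of two orthogonal minimal tripotents (see
\cite{Loos}). So let $\iota \colon \D^2 \to \Omega$ and $\pi = (\pi_1, \pi_2) \colon \Omega \to \D^2$ be analytic, with
$\pi \circ \iota$ the identity. With $\omega(w) = \frac{w - 1}{w + 1}$, we take $S = \T$, $\kappa = 0$, $z_0 = \iota(0)$ and
\begin{displaymath}
\gamma_\zeta(w) = \iota\big( \omega(w), \zeta \omega(w) \big) \, , \qquad V_\zeta = \frac{1 + \pi_1}{1 - \pi_1} \, , \qquad
W = \frac{1 - \pi_1}{1 + \pi_1} \, \cdot
\end{displaymath}
Fix distinct points $\zeta_1, \ldots, \zeta_k \in O$. Then $W(z_0) = 1$ and $W(z_j) = \delta$, which gives a). Let
$r = \omega(1/\delta)$ and $p_j = (1 - r^2)/(1 - r \bar\zeta_j \pi_2)$. We have $p_j(z_j) = 1$ and $|p_j| \leq 2$. As
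$\delta \to 0$, $p_j$ tends to $0$ uniformly on every set where $\pi_2$ stays away from $\zeta_j$. So Lemma~\ref{correction}
applies for $\delta$ small, and the family is crowded. \qed

\subsection{Proof of Theorem~\ref{several} for smooth domains}

For $\zeta \in \partial\Omega$, let $n_\zeta$ be the outer unit normal and $h_\zeta(z) = \langle \zeta - z, n_\zeta \rangle$. Let
$\zeta^\ast \in \partial\Omega$ be at maximal distance $\rho$ from $z_0$. Then
$\Re h_{\zeta^\ast}(z) \geq |z - \zeta^\ast|^2/(2\rho)$ on $\overline\Omega$. In particular, the principal curvatures of
$\partial\Omega$ are positive at $\zeta^\ast$, hence near $\zeta^\ast$. It follows that there are $c > 0$ and a set $S$, the closure
of a small open neighborhood of $\zeta^\ast$ in $\partial\Omega$, such that
\begin{equation} \label{convex}
\Re h_\zeta(z) \geq c \, |z - \zeta|^2 \qquad \text{for } \zeta \in S \text{ and } z \in \overline\Omega \, .
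\end{equation}
(Use the curvatures for $z$ near $\zeta^\ast$, and continuity in $\zeta$ for the other $z$.) Let $\kappa > 0$ be such that $\Omega$
contains a ball of diameter $1/\kappa$ tangent at each point of $S$. Then
\begin{displaymath}
\gamma_\zeta(w) = \zeta - \frac{n_\zeta}{w + \kappa} \, , \qquad V_\zeta = \frac{1}{h_\zeta}
\end{displaymath}
is a family of disks. We show that it is crowded. Put $D = 8/\sqrt c$, and fix $O$ and $k$.
\medskip

\noindent {\bf First step: the function $W$.} Choose $\zeta_0 \in O$, interior to $S$ in $\partial\Omega$. We use orthonormal
complex coordinates $(u, z')$ centered at $\zeta_0$, with $u = h_{\zeta_0} = x + iy$ and $z' \in \C^{N - 1}$. Near the origin,
$\Omega$ is given by
\begin{displaymath}
x > Q(y, z') + o(y^2 + |z'|^2) \, ,
\end{displaymath}
where $Q$ is a real quadratic form, positive definite by \eqref{convex}.

As $N \geq 2$, there is a largest $\tau_0 > 0$ such that $Q(0, z') \geq \tau_0 \Re (z_1')^2$ for all $z'$, and there is a unit
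vector $v$ with $Q(0, v) = \tau_0 \Re v_1^2$. Choose $0 < \tau < \tau_0$ with
\begin{equation} \label{tau}
(\tau_0 - \tau) \, k^2 D^2 \leq 1 \, .
\end{equation}
The form $Q(0, z') - \tau \Re (z_1')^2$ is positive definite. Hence, for $L$ large and
\begin{displaymath}
q(u, z') = -L u^2 - \tau (z_1')^2 \, ,
\end{displaymath}
the form $Q(y, z') + \Re q(iy, z')$ is positive definite. By convexity and compactness, there are $c' > 0$ and a neighborhood
${\cal N}$ of $[0, 1]$ in $\C$ such that
\begin{equation} \label{positive}
Q(y, z') + \Re [\lambda \, q(iy, z')] \geq c'(y^2 + |z'|^2) \qquad \text{for all } \lambda \in {\cal N} \, .
\end{equation}
For $\theta > 0$ small, $w \mapsto 1/(1 + w^\theta)$ maps $\Pi$ onto a thin lens around $(0, 1)$, contained in
${\cal N} \cap \D$. We fix such a $\theta$ and set, for $\eta > 0$:
\begin{displaymath}
\chi = \frac{1}{1 + (u/\eta)^\theta} \, , \qquad W = u + \chi \, q \, .
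\end{displaymath}
These functions are analytic on $\Omega$, since $\Re u > 0$ there.

We have $|q(u, z') - q(iy, z')| \leq 3Lx|z|$, so
\begin{displaymath}
\Re W \geq (1 - 3L|z|) \, x + \Re[\chi \, q(iy, z')] \, .
\end{displaymath}
By \eqref{positive} and the local equation of $\Omega$, there is $r_0 > 0$, independent of $\eta$, such that $\Re W > 0$ on
$\Omega \cap \{|z| < r_0\}$; we take $r_0 < |z_0|$. On the rest of $\Omega$, we have $\Re u \geq c \, r_0^2$, so $\chi \to 0$
uniformly as $\eta \to 0$. We fix $\eta$ such that $\Re W \geq \frac12 \Re u$ there. Then $W$ maps $\Omega$ into $\Pi$, and
\begin{displaymath}
\Re W(z_0) \geq \frac{c}{2} \, {\rm dist}(z_0, \partial\Omega)^2 \, .
\end{displaymath}

\noindent {\bf Second step: the points.} All the previous parameters being fixed, we let $\delta \to 0$. Put
$s_j = jD\sqrt\delta$ for $1 \leq j \leq k$. Let $\zeta_j$ be the point of $\partial\Omega$ near the origin with $z' = s_j v$ and
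$y = \tau s_j^2 \Im v_1^2$. It belongs to $O$ for $\delta$ small. We have $z_j = \zeta_j - \delta' n_{\zeta_j}$, where
$\delta' = \delta/(1 + \kappa\delta)$. Therefore $\chi(z_j) \to 1$, and
\begin{align*}
u(z_j) &= \delta' + \tau_0 s_j^2 \Re v_1^2 + i\tau s_j^2 \Im v_1^2 + o(\delta) \, , \\
q(z_j) &= -\tau s_j^2 v_1^2 + o(\delta) \, .
\end{align*}
So $W(z_j) = \delta' + (\tau_0 - \tau) s_j^2 \Re v_1^2 + o(\delta)$. By \eqref{tau}, $|W(z_j)| \leq 3\delta$ for $\delta$ small.
Thus a) holds, with a constant independent of $O$ and $k$.
\medskip

\noindent {\bf Third step: the functions $g_j$.} Let $p_j = 2\delta'/(\delta' + h_{\zeta_j})$, so that $p_j(z_j) = 1$. Put
$\xi(z) = \Re \langle z', v \rangle/(D\sqrt\delta)$. Then $|z - \zeta_j| \geq D\sqrt\delta \, |\xi(z) - j|$, and \eqref{convex}
gives
\begin{displaymath}
|p_j(z)| \leq \frac{2}{1 + 64 \, (\xi(z) - j)^2} \, \cdot
\end{displaymath}
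If we omit an index $j$ nearest to $\xi(z)$, the sum of these bounds is at most
$\frac{1}{16} \sum_{m \geq 0} (m + \frac12)^{-2} = \pi^2/32 < 1/2$. Since $\xi(z_i) = i + O(\sqrt\delta)$, Lemma~\ref{correction}
applies for $\delta$ small. The family is crowded, and Proposition~\ref{obstruction} completes the proof of
Theorem~\ref{several}. \qed

\section{Miscellaneous remarks}

\subsection{Weighted spaces}

Let $X$ be normed by $(\sum |\widehat f(n)|^p \beta_n)^{1/p}$, with $1 \leq p < \infty$. If some $C_{T_a}$, $a \neq 0$, is bounded,
assertion $3)$ of Theorem~\ref{auto}, tested on monomials, shows that $\beta$ is slowly oscillating. Tested on
$\sum_{n \in I_j} z^n$, it then gives $|I_j|^{1/p} \approx |I_j|^{1/2}$, that is $p = 2$. If all symbols are bounded, \eqref{R},
tested on unit vectors, shows that $\beta$ is essentially decreasing. We so recover the necessary conditions of
\cite{LLQR1, LLQR2} and the result of \cite{LLQR3} quoted in the introduction.

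The next example shows that weights which decay slowly, or not at all, are allowed only for the exponent $2$.

\begin{corollary}
Let $1 \leq q \leq \infty$, $q \neq 2$, and let $X$ be a solid space with norm $\|(w_j \|\Delta_j f\|_2)_j\|_{\ell^q}$. All
composition operators are bounded on $X$ if and only if there are $0 < \rho_1 \leq \rho_2 < 1$ such that
\begin{displaymath}
\rho_1^{\,l} \, w_j \lesssim w_{j + l} \lesssim \rho_2^{\,l} \, w_j \qquad \text{for all } j, l \geq 0 \, .
\end{displaymath}
\end{corollary}
\begin{proof}
By Section~\ref{sec all}, all composition operators are bounded if and only if the shifts are bounded on $E$ and \eqref{R} holds.
The stated condition implies both, since the hypothesis of \eqref{R} gives $y_k \leq \sum_{j \leq k} x_j$.

Conversely, the backward shift gives the lower estimate, and \eqref{R} shows that $w$ is essentially decreasing. Let $h$ be the
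indicator of $[j, j + l)$. Apply \eqref{R} to $x = h$, $y = \sqrt l \, e_{j + l}$ if $q > 2$, and to $x = \sqrt l \, e_j$, $y = h$
if $q < 2$. In both cases $w_{j + l} \lesssim l^{-|1/2 - 1/q|} w_j$. So $w_{j + l} \leq w_j/2$ for one value of $l$ and all $j$,
which gives the upper estimate.
\end{proof}

\subsection{Uniform bounds and test symbols}

If all composition operators are bounded on a solid space, then $\sup_{\phi(0) = 0} \|C_\phi\| < \infty$, by assertion $2)$ of
Theorem~\ref{main}. Moreover, the proof shows that it is enough to check the boundedness for one automorphism $T_a$, $a \neq 0$,
and for the symbols \eqref{family}.

\subsection{Spaces with an unconditional basis}

Let $X_0$ be a Banach space, continuously contained in $\Hol(\D)$, in which the monomials form an unconditional basis. Its unit
ball need not be closed in $\Hol(\D)$. After renorming, however, $X_0$ is the closure of the polynomials in the solid space $X$ of
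the power series whose partial sums are bounded in $X_0$. An operator $C_\phi$ which is bounded on $X_0$ is bounded on $X$, by
passing to the limit on partial sums. Conversely, if all $C_\phi$ are bounded on $X$, then $H^2$ embeds continuously in $X$,
hence in $X_0$. So $\phi^n \in X_0$ for all $n$, and $C_\phi$ maps $X_0$ into itself. Thus Theorem~\ref{main}, applied to $X$,
also settles the question for $X_0$.

\begin{thebibliography}{99}
\small

\bibitem{Calderon} A.~P.~Calder\'on, Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz, Studia Math. 26 (1966),
273--299.

\bibitem{Charpentier} S.~Charpentier, Composition operators on weighted Bergman--Orlicz spaces on the ball, Complex Anal. Oper.
Theory 7 (2013), 43--68.

\bibitem{CZ} S.~Charpentier, R.~Zarouf, Composition operators on weighted Beurling--Sobolev spaces, arXiv:2611.17392.

\bibitem{CM} C.~Cowen, B.~MacCluer, Composition Operators on Spaces of Analytic Functions, CRC Press (1995).

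\bibitem{Duren} P.~Duren, Univalent Functions, Springer (1983).

\bibitem{FHJX} D.~Fan, B.~Hou, K.~Ji, Y.~Xie, Bounded composition operators on weighted Hardy spaces over the polydisc and
multi-parameter weight regularization, arXiv:2612.46476.

\bibitem{LLQR1} P.~Lef\`evre, D.~Li, H.~Queff\'elec, L.~Rodr\'{\i}guez-Piazza, Boundedness of composition operators on general
weighted Hardy spaces of analytic functions, arXiv:2011.14928.

\bibitem{LLQR2} P.~Lef\`evre, D.~Li, H.~Queff\'elec, L.~Rodr\'{\i}guez-Piazza, Characterization of weighted Hardy spaces on which
all composition operators are bounded, arXiv:2312.03482.

\bibitem{LLQR3} P.~Lef\`evre, D.~Li, H.~Queff\'elec, L.~Rodr\'{\i}guez-Piazza, On some questions about composition operators on
weighted Hardy spaces, arXiv:2311.01062.

\bibitem{LT} J.~Lindenstrauss, L.~Tzafriri, Classical Banach Spaces II, Springer (1979).

\bibitem{Loos} O.~Loos, Bounded Symmetric Domains and Jordan Pairs, Lecture notes, University of California, Irvine (1977).

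\bibitem{Rudin} W.~Rudin, Function Theory in the Unit Ball of $\C^n$, Springer (1980).

\bibitem{Sedaev} A.~A.~Sedaev, Description of interpolation spaces for the couple $(L^p_{a_0}, L^p_{a_1})$ and some related
problems, Dokl. Akad. Nauk SSSR 209 (1973), 798--800.

\bibitem{Shields} A.~L.~Shields, Weighted shift operators and analytic function theory, in: Topics in Operator Theory, Math.
Surveys 13, Amer. Math. Soc. (1974), 49--128.

\bibitem{Zorboska} N.~Zorboska, Composition operators on weighted Hardy spaces, Ph.D. thesis, University of Toronto (1988).

\end{thebibliography}

\end{document}
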